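\documentclass[10pt]{amsart}
\usepackage[text={420pt,660pt},centering]{geometry}
\usepackage{amssymb,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\renewcommand{\d}{\mathrm d}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\sP}{\mathscr P}
\newcommand{\FG}{F^{\mathsf G}}
\newcommand{\FB}{F^{\mathsf B}}
\newcommand{\dist}{\operatorname{dist}_\infty}

\title{Free energy of the Hopfield model with arbitrary patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

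\begin{abstract}
We compute the limit free energy of the Hopfield model whose patterns have i.i.d.\ entries of any centered law with finite variance, at all temperatures and loading ratios. For every other law, the free energy diverges. The formula was previously known for Bernoulli and Gaussian entries. It involves an optimization over the overlaps with finitely many patterns, and its maximizers locate these overlaps under the Gibbs measure. The limit agrees with the Gaussian one for all parameters if and only if the entries satisfy the upper $L^1$ Khintchine inequality with the Gaussian constant. When the loading ratio is at least $0.14$, the limit is the Gaussian one and no pattern is retrieved, whatever the law and the temperature.
\end{abstract}

\maketitle

\section{Introduction}

In the Hopfield model \cite{hopfield}, $N$ neurons $\si\in\{-1,1\}^N$ interact through $M_N$ stored patterns, where $M_N/N\to\al\in(0,\infty)$. Let $\xi$ be a real random variable, let $(x_i^\mu)_{i,\mu\ge1}$ be an array of independent copies of $\xi$, and let $X_N$ be its $N\times M_N$ corner. With $P_N$ the uniform probability measure on $\{-1,1\}^N$, the free energy at inverse temperature $\be$ is
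\[
F_N(\be):=\frac1N\log\int\exp\Big(\frac{\be}{2N}|X_N^\top\si|^2\Big)\,\d P_N(\si).
\]
We write $\langle\cdot\rangle$ for the associated Gibbs average. The vector of overlaps $m(\si):=X_N^\top\si/N$ is completed with zeros and regarded as an element of $\ell^2$. Unless stated otherwise, $\be>0$ and
\begin{equation}\label{e.ass}
\E\xi=0,\qquad \E\xi^2=1.
\end{equation}

Ali, Boursier, Chen, Ho, Issa and Mourrat \cite{A} identified the limit of $F_N$ when $\xi$ is Bernoulli, that is, uniform on $\{-1,1\}$. Our main result removes this assumption. We state it in terms of their functionals. Let $\mathcal P_{<1}$ be the set of probability measures with compact support in $[0,1)$. For $\zeta\in\mathcal P_{<1}$, set
\[
D_\zeta(x):=\int_x^1\zeta([0,s])\,\d s,\qquad
\cE(\zeta):=\frac12\int_0^1\Big(\frac1{D_\zeta(x)}-\frac1{1-x}\Big)\d x\ \ge0.
\]
For $a\ge0$, let $\sP_a(\zeta,h):=\phi_{a,\zeta}(0,h)$, where $\phi=\phi_{a,\zeta}$ solves the Parisi equation
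\[
-\partial_s\phi=a\big(\partial_x^2\phi+\zeta([0,s])(\partial_x\phi)^2\big),\qquad \phi(1,x)=\log\cosh x.
\]
Put $\cR(r):=\log r-(r^2-1)/2$. For an integrable random variable $H$, define
\begin{equation}\label{e.Phi}
\begin{aligned}
B(a,H)&:=\inf_{\zeta\in\mathcal P_{<1}}\big\{\E\,\sP_a(\zeta,H)+\al\cE(\zeta)\big\},\\
\Phi(H)&:=\sup_{r>0}\big\{\al\cR(r)+B(\al\be r^2/2,H)\big\}.
\end{aligned}
\end{equation}
Finally, with $(\xi_j)$ independent copies of $\xi$ and $y\in\ell^2$, let
\[
H_y:=\sqrt\be\sum_jy_j\xi_j,\qquad \Psi_\xi(y):=\Phi(H_y)-\frac{|y|^2}2.
\]
We denote by $\cM\subseteq\ell^2$ the set of maximizers of $\Psi_\xi$, and by $\dist$ the $\ell^\infty$ distance.

\begin{theorem}[Free energy and overlaps]\label{t.main}
Under \eqref{e.ass}, for all $\al,\be>0$,
\begin{equation}\label{e.main}
\lim_{N\to\infty}F_N(\be)=F_\xi(\al,\be):=\max_{y\in\ell^2}\Psi_\xi(y)
\end{equation}
almost surely and in $L^1$. For every $\ep>0$ there is $c>0$ such that, almost surely, for all large $N$,
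\begin{equation}\label{e.overlap}
\big\langle\mathbf 1\{\dist(\sqrt\be\,m(\si),\cM)>\ep\}\big\rangle\le e^{-cN}.
\end{equation}
If instead $\E\xi^2=\infty$ or $\E\xi\ne0$, then $F_N(\be)\to\infty$ almost surely.
\end{theorem}

Up to the normalization of the variance, \eqref{e.ass} is thus exactly the condition for a finite limit. The next proposition shows that the maximum over $y$ is finite-dimensional. It also shows that the reduction to one pattern found in \cite{A} fails for general laws.

\begin{proposition}[Structure of the maximizers]\label{p.structure}
The following hold.
\begin{enumerate}
\item There are $K<\infty$ and $\de_0>0$, depending on $\al$, $\be$ and the law of $\xi$, such that every $y\in\cM$ has at most $K$ nonzero coordinates, each of absolute value at least $\de_0$.
\item If $\xi$ is Bernoulli, every $y\in\cM$ has at most one nonzero coordinate.
\item For every $k$, there are a symmetric three-point law and $\al,\be>0$ for which every $y\in\cM$ has more than $k$ nonzero coordinates.
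\end{enumerate}
\end{proposition}

Write $\FG$ and $\FB$ for $F_\xi$ when $\xi$ is Gaussian and Bernoulli respectively. We will see that $\FG=\Phi(0)$. By \eqref{e.overlap}, if $F_\xi>\FG$, then a Gibbs sample has a macroscopic overlap with some pattern, and if $\cM=\{0\}$, then it has none. For Bernoulli patterns, it has such an overlap with at most one pattern. Both phenomena were anticipated in \cite[Section~1]{A}. We do not decide which maximizer is selected when $0$ and a nonzero point both lie in $\cM$.

We next determine the laws for which the free energy is the Gaussian one. Let
\[
\kappa:=\sup\Big\{\E\Big|\sum_{j\le k}y_j\xi_j\Big|\ :\ k\ge1,\ y\in\R^k,\ |y|=1\Big\}.
\]
The central limit theorem gives $\sqrt{2/\pi}\le\kappa\le1$.

\begin{theorem}[Sharp criterion for universality]\label{t.criterion}
We always have $\FG\le F_\xi\le\FB$. Moreover:
\begin{enumerate}
\item if $\kappa=\sqrt{2/\pi}$, then $\cM=\{0\}$ and $F_\xi=\FG$ for all $\al,\be>0$;
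\item if $\kappa>\sqrt{2/\pi}$, then $F_\xi>\FG$ for every $\al<(\kappa-\sqrt{2/\pi})^2$ and all large $\be$.
\end{enumerate}
\end{theorem}

By conditioning and Jensen's inequality, Gaussian scale mixtures fall in case (1). They include the Laplace, logistic and finite-variance Student laws. The uniform law falls in case (2), since it has $\E|\xi|=\sqrt3/2$.

For Bernoulli patterns, \cite[Corollary~1.5]{A} proves that $\FB=\FG$ when $\be\le1$. We show that this also holds at every temperature above an explicit load.

\begin{theorem}[No retrieval at large load]\label{t.load}
If $\al\ge0.14$, then for every $\be>0$ the function $h\mapsto\Phi(h)-h^2/(2\be)$ is strictly decreasing on $[0,\infty)$. If $\al\ge0.14$ or $\be\le1$, then $\cM=\{0\}$ and $F_\xi=\FG$ for every $\xi$ satisfying \eqref{e.ass}.
\end{theorem}

The replica computation of Amit, Gutfreund and Sompolinsky \cite{AGS} predicts a local maximum at some $h>0$ up to the storage capacity $\al\simeq0.138$, and predicts that it is global up to $\al\simeq0.05$. The constant $0.14$ should therefore be nearly optimal for the first assertion of Theorem~\ref{t.load}, but not for the second. We do not determine either threshold exactly.

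Our last statement covers $\be=\infty$ and $\be<0$. For a matrix $A$ with $N$ rows, let $\|A\|:=\max_{\si\in\{-1,1\}^N}|A^\top\si|$.

\begin{proposition}[Zero and negative temperatures]\label{p.other}
Assume \eqref{e.ass}.
\begin{enumerate}
\item Almost surely, $\|X_N\|/N$ converges to $\lim_{\be\to\infty}(2F_\xi(\al,\be)/\be)^{1/2}$, and this number lies in $[\kappa,\kappa+\sqrt\al]$.
\item For $\be<0$, the difference between $F_N(\be)$ and the expected free energy with Gaussian patterns tends to zero almost surely and in $L^1$.
\end{enumerate}
\end{proposition}

\subsection*{Proof ideas}
For bounded $\xi$, the derivation of \eqref{e.main} follows the scheme of \cite{A,BD}. After a Hubbard--Stratonovich transformation, one keeps the few patterns with a macroscopic hidden variable and replaces the others by Gaussian ones. The Gaussian model is solved in \cite{A}, and we use this solution as an input. Unbounded laws are reached by truncating in the norm $\|\cdot\|$, which, unlike the operator norm, is controlled by the variance alone.

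The other results rest on two properties of \eqref{e.Phi}. The first is that $\sP_a(\zeta,\cdot)$ is, up to a constant, a positive mixture of Gaussian smoothings of the absolute value. This strengthens the concavity in $h^2$ proved in \cite[Lemma~2.4]{A}, and explains why $\kappa$ governs universality. The second is an inequality obtained by cutting off an initial time interval of the Parisi equation. It shows that a Gaussian field never pays for its cost, which rules out small nonzero overlaps. Combined with an optimality condition at the bottom of the support of $\zeta$, it also reduces Theorem~\ref{t.load} to a one-dimensional estimate, with no assumption of replica symmetry.

\subsection*{Related works}
Replica-symmetric regimes of the Bernoulli model were treated in \cite{talagrand}; see \cite{A} for a fuller history. Independently of \cite{A}, Barra and Durante \cite{BD} proved that the free energy and the ground state converge for Bernoulli and Gaussian patterns, and that $\FG\le\FB$. A formula for $\FG$ was announced in \cite{CCM}, where rotational invariance is used to exclude the retrieval of Gaussian patterns. The limit for orthogonally invariant couplings, which include Gaussian patterns with $\be<0$, is the subject of \cite{OAI}; we do not use it. Perceptron models with Gaussian patterns are discussed in \cite{CM}.

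For other pattern laws, replica predictions appear in \cite{BGST}, and high-temperature fluctuations are studied in \cite{CL}. Our example for Proposition~\ref{p.structure}(3) is inspired by the hierarchical retrieval of diluted patterns described in \cite{multi}. Local minima of the energy near the patterns are a different question, for which we refer to \cite{newman,loukianova}.

\subsection*{Organization of the paper}
Section~\ref{s.scalar} contains two one-dimensional results. Section~\ref{s.var} studies the variational problem, and Section~\ref{s.compare} compares its values for different laws. These sections complete the proofs of Proposition~\ref{p.structure} and of Theorems~\ref{t.criterion} and~\ref{t.load}, with $F_\xi$ understood as $\max\Psi_\xi$. Sections~\ref{s.gauss} and~\ref{s.limit} prove Theorem~\ref{t.main} and Proposition~\ref{p.other}.

\subsection*{Notation}
The letter $g$ denotes a standard Gaussian variable independent of everything else, and $\varphi$ its density. We write $\gamma_M$ for the standard Gaussian measure on $\R^M$ and $W_1$ for the Wasserstein distance. Constants $C$ may change from line to line.

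\section{Scalar functions}\label{s.scalar}

\subsection{The Parisi equation}
We use the following known facts about $\phi=\phi_{a,\zeta}$. It is even in $x$, and its spatial derivatives of positive order are bounded and continuous. By \cite[Proposition~2]{AC},
\begin{equation}\label{e.der}
|\partial_x\phi|\le1,\qquad 0<\partial_x^2\phi\le1,\qquad|\partial_x^3\phi|\le4.
\end{equation}
By \cite[Lemmas~2.1 and~2.4]{A},
\begin{gather}
|\sP_a(\zeta,h)-\sP_{a'}(\zeta',h)|\le2|a-a'|+aW_1(\zeta,\zeta'),\label{e.lip}\\
\sP_a(\zeta,h)\le\sP_a(\zeta,0)+\log\cosh h.\label{e.logcosh}
\end{gather}
For deterministic $h$, the infimum defining $B(a,h)$ is attained \cite[Proposition~1.2]{A}. Finally, Duhamel's formula reads, for $u\in[0,1]$,
\begin{equation}\label{e.duh}
\phi(0,h)=\E\phi(u,h+\sqrt{2au}\,g)+a\int_0^u\zeta([0,s])\,\E\big[\partial_x\phi(s,h+\sqrt{2as}\,g)^2\big]\d s.
\end{equation}

\begin{proposition}[Gaussian mixture representation]\label{p.mix}
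For every $a\ge0$ and $\zeta\in\mathcal P_{<1}$, there is a nonzero finite measure $\nu$ on $(0,\infty)$ such that
\begin{equation}\label{e.mix}
\sP_a(\zeta,h)=\sP_a(\zeta,0)+\int\big(\E|h+sg|-\E|sg|\big)\,\d\nu(s)\qquad(h\in\R).
\end{equation}
In particular, $z\mapsto\sP_a(\zeta,\sqrt z)$ is strictly concave on $[0,\infty)$.
\end{proposition}

\begin{proof}
Call $f$ completely monotone (c.m.) if $f(z)=\int e^{-\lambda z}\d\rho(\lambda)$ for a measure $\rho$ on $[0,\infty)$. This property is preserved by sums, products, finite pointwise limits on $(0,\infty)$, and composition on the right with a nonnegative function whose derivative is c.m.\ \cite[Chapters~1 and~3]{SSV}. Let $\mathcal C$ be the set of odd $C^1$ functions $v$ such that $v'(x)=f(x^2)$ with $f$ c.m.

\emph{Step 1: stability properties of $\mathcal C$.} The set $\mathcal C$ is a convex cone containing the identity. It is stable under $v\mapsto\E v(\cdot+sg)$, because
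\[
\E e^{-\lambda(x+sg)^2}=(1+2\lambda s^2)^{-1/2}e^{-\lambda x^2/(1+2\lambda s^2)}.
\]
It is also stable under composition. Indeed, let $v_i'(x)=f_i(x^2)$ for $i=1,2$. The function $z\mapsto v_2(\sqrt z)^2$ has the c.m.\ derivative $f_2(z)\int_0^1f_2(t^2z)\,\d t$. Hence
\[
(v_1\circ v_2)'(\sqrt z)=f_1\big(v_2(\sqrt z)^2\big)f_2(z)
\]
is c.m. Finally, a $C^1$ pointwise limit of elements of $\mathcal C$ lies in $\mathcal C$, since these functions are concave on $(0,\infty)$ and so their derivatives converge there.

\emph{Step 2: the Parisi equation preserves $\mathcal C$.} We have $\tanh\in\mathcal C$, since
\[
\cosh^{-2}\sqrt z=\prod_{n\ge0}\Big(1+\frac{4z}{(2n+1)^2\pi^2}\Big)^{-2}.
\]
Suppose that $\zeta$ has finite support. On an interval where $\zeta([0,s])=\vartheta$, reverse time and multiply it by $a$. Then $v=\partial_x\phi$ solves $\partial_\tau v=\partial_x^2v+2\vartheta v\,\partial_xv$. Define
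\[
S_\ep w(x):=\E\,w\big(x+2\vartheta\ep\,w(x)+\sqrt{2\ep}\,g\big).
\]
This is a Gaussian smoothing of $w$ composed with $\mathrm{id}+2\vartheta\ep w$, so $S_\ep$ maps $\mathcal C$ into $\mathcal C$ by Step~1. Since all derivatives of $v$ are bounded, a Taylor expansion gives $\|S_\ep v(\tau)-v(\tau+\ep)\|_\infty\le C\ep^2$. Since $|\partial_xv|\le1$, we also have
\[
\|S_\ep w-S_\ep v(\tau)\|_\infty\le(1+2\ep)\|w-v(\tau)\|_\infty.
\]
Therefore $S_{\tau/n}^nv(0)\to v(\tau)$ uniformly, and $v(0)\in\mathcal C$ implies $v(\tau)\in\mathcal C$. Iterating over the intervals gives $\partial_h\sP_a(\zeta,\cdot)\in\mathcal C$. This extends to every $\zeta$ by \eqref{e.lip}, since the derivatives of converging convex functions converge.

\emph{Step 3: conclusion.} We have shown that $\partial_h^2\sP_a(\zeta,h)=\int e^{-\lambda h^2}\d\rho(\lambda)$. This function is positive and integrable by \eqref{e.der}, so $\rho\ne0$ and $\rho(\{0\})=0$. It can thus be written as $\int2s^{-1}\varphi(h/s)\,\d\nu(s)$ with $\nu$ finite and nonzero. Since $\partial_h^2\E|h+sg|=2s^{-1}\varphi(h/s)$, integrating twice gives \eqref{e.mix}. The derivative of $z\mapsto\sP_a(\zeta,\sqrt z)$ is $\frac12\int_0^1\partial_h^2\sP_a(\zeta,t\sqrt z)\,\d t$, which is strictly decreasing.
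\end{proof}

\subsection{A Gaussian inequality}
Set $c_*:=0.374$, so that $c_*^2<0.14$.

\begin{lemma}\label{l.ineq}
For every $x>0$ and every bounded, odd, nondecreasing $v:\R\to\R$,
\[
\E\big[v(x+g)(x^{-1}-g)\big]\le c_*\,\E|v(x+g)|.
\]
\end{lemma}

\begin{proof}
The variable $|x+g|$ has density $f(u)=2\varphi(x)e^{-u^2/2}\cosh(xu)$. Given $|x+g|=u$, the sign of $x+g$ has mean $\tanh(xu)$. The left side is therefore $\int_0^\infty vwf$, where
\[
w(u)=w_x(u):=(x+x^{-1})\tanh(xu)-u.
\]
As $v$ is nonnegative and nondecreasing on $[0,\infty)$, it suffices to show that $\int_t^\infty(w-c_*)f\le0$ for all $t\ge0$.

The function $w$ is concave and $w(0)=0$. If $w\le c_*$, there is nothing to prove. Otherwise $\{w>c_*\}$ is an interval $(t_1,t_2)$, and it suffices to treat $t=t_1$. Concavity gives $c_*-w(u)\le c_*(1-u/t_1)$ on $[0,t_1]$. It is thus enough to check that
\begin{equation}\label{e.check}
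n(x)+\frac{c_*t_1}2\max_{[0,t_1]}f\le c_*,\qquad\text{where}\quad n(x):=\int_0^\infty wf=\frac2x\int_0^xu^2\varphi(u)\,\d u.
\end{equation}
The function $n$ is a running average of a unimodal function, so it is unimodal. It increases up to $x=2.13\ldots$, where it takes the value $0.37135\ldots$. (The square of this value is the replica-symmetric capacity $0.1379\ldots$ of \cite{AGS}.)

Let $x\le1$. The maximum of $w$ is at $\operatorname{arsinh}(x)/x\le1$, so $t_1\le1$. Since $f\le2\varphi(0)$, the left side of \eqref{e.check} is at most $n(1)+c_*\varphi(0)<0.199+0.150<c_*$.

Now let $x\in[x_0,x_1]$ with $x_0\ge1$, and let $u_0\le1$ satisfy $w_{x_0}(u_0)>c_*$. For $x\ge1$, the quantity $w_x(u_0)$ increases with $x$, and $\varphi(x)\cosh(xu_0)$ decreases. Hence $t_1\le u_0$, and the second term in \eqref{e.check} is at most $e:=c_*u_0\varphi(x_0)\cosh(x_0u_0)$. We use the following values.
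\[
\begin{array}{c|c|c|c|c}
[x_0,x_1]&u_0&w_{x_0}(u_0)\ge&\sup n\le&e\le\\\hline
[1,1.4]&0.5&0.424&0.2995&0.0520\\
{[1.4,1.8]}&0.2&0.376&0.3578&0.0120\\
{[1.8,2]}&0.12&0.380&0.3693&0.0037\\
{[2,\infty)}&0.1&0.393&0.3714&0.0021
\end{array}
\]
In each row, the last two entries sum to less than $c_*$.
\end{proof}

\section{The variational problem}\label{s.var}

\subsection{A priori bounds}
For every integrable $H$, we have
\begin{equation}\label{e.apriori}
\E\log\cosh H\le B(a,H)\le\E\log\cosh(H+\sqrt{2a}\,g)+\sqrt{2\al a}.
\end{equation}
The lower bound follows from \eqref{e.duh} with $u=1$ and Jensen's inequality. For the upper bound, take $\zeta=\de_q$, for which
\[
\sP_a(\de_q,h)=a(1-q)+\E\log\cosh(h+\sqrt{2aq}\,g),\qquad\cE(\de_q)\le\frac q{2(1-q)},
\]
and choose $1-q=\min\{1,\sqrt{\al/(2a)}\}$.

By \eqref{e.apriori} and \eqref{e.lip}, the supremum over $r$ in \eqref{e.Phi} is attained, and all maximizers lie in a compact subset of $(0,\infty)$ that depends only on $\al$ and $\be$. Taking $r=1$, and using \eqref{e.der} for the second inequality, we also get
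\begin{equation}\label{e.Philip}
\Phi(H)\ge\E\log\cosh H,\qquad|\Phi(H)-\Phi(H')|\le\E|H-H'|.
\end{equation}
Set $W(a,H):=B(a,H)+\frac\al2\log a$ and $c_0:=\frac\al2\log\frac{2e}{\al\be}$. The substitution $a=\al\be r^2/2$ gives
\begin{equation}\label{e.W}
\Phi(H)=c_0+\max_{a>0}\{W(a,H)-a/\be\},
\end{equation}
and the maximizing $a$ is at most some $a_+=a_+(\al,\be)$.

\subsection{The cost of a Gaussian field}

\begin{lemma}[Cutting off an initial interval]\label{l.cut}
For $a>0$, $u\in[0,1)$, $\zeta\in\mathcal P_{<1}$ and integrable $H$,
\[
W((1-u)a,H)\le\E\phi_{a,\zeta}(u,H)+\al\cE(\zeta)+\frac\al2\log a-\frac\al2\int_0^u\frac{\d x}{D_\zeta(x)}.
\]
\end{lemma}

\begin{proof}
Define $\zeta'$ by $\zeta'([0,s])=\zeta([0,u+(1-u)s])$. A change of time gives $\sP_{(1-u)a}(\zeta',\cdot)=\phi_{a,\zeta}(u,\cdot)$ and $(1-u)D_{\zeta'}(s)=D_\zeta(u+(1-u)s)$. Hence
\[
\cE(\zeta')=\frac12\int_u^1\Big(\frac1{D_\zeta(x)}-\frac1{1-x}\Big)\d x=\cE(\zeta)-\frac12\int_0^u\frac{\d x}{D_\zeta(x)}-\frac12\log(1-u).
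\]
It remains to use $\zeta'$ as a competitor in the definition of $B((1-u)a,H)$.
\end{proof}

\begin{lemma}\label{l.gap}
For every integrable $H$ and $s\ge0$,
\[
\Phi(H+\sqrt\be\,sg)-\frac{s^2}2\le\Phi(H)-\frac{\al\be s^2}{2(2a_++\be s^2)}.
\]
\end{lemma}

\begin{proof}
Let $a'\le a_+$ be a maximizer in \eqref{e.W} for the field $H+\sqrt\be\,sg$. Set $a:=a'+\be s^2/2$ and $u:=\be s^2/(2a)$, so that $(1-u)a=a'$ and $2au=\be s^2$. By \eqref{e.duh}, we have $\E\phi_{a,\zeta}(u,H+\sqrt\be\,sg)\le\E\sP_a(\zeta,H)$. We apply Lemma~\ref{l.cut}, use $D_\zeta\le1$, and take the infimum over $\zeta$. This gives
\[
W(a',H+\sqrt\be\,sg)\le W(a,H)-\al u/2.
\]
Subtracting $a/\be=a'/\be+s^2/2$ from both sides proves the claim.
\end{proof}

In particular, when $\xi$ is Gaussian we have $\cM=\{0\}$, and so $\FG=\Phi(0)$.

\subsection{Maximizers have finite support}

\begin{lemma}\label{l.finite}
The supremum of $\Psi_\xi$ is attained, and Proposition~\ref{p.structure}(1) holds. Moreover, for every $\ep>0$,
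\begin{equation}\label{e.stab}
\sup\{\Psi_\xi(y):\dist(y,\cM)\ge\ep\}<\max\Psi_\xi.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{e.Philip}, $\Psi_\xi$ is continuous on $\ell^2$ and
\begin{equation}\label{e.coercive}
\Psi_\xi(y)\le\Phi(0)+\sqrt\be|y|-|y|^2/2.
\end{equation}
Thus $\Psi_\xi(y)<\Psi_\xi(0)-1$ when $|y|>R:=2\sqrt\be+2$. Let $|y|\le R$ and $\de>0$. Write $y=y'+y''$, where $y''$ collects the coordinates of absolute value less than $\de$.

By \eqref{e.der}, the remainder in the second-order Taylor expansion of $\sP_a(\zeta,\cdot)$ with increment $t$ is at most $t^2\min(1,|t|)$, uniformly in $a$ and $\zeta$. We replace the variables $\xi_j$ in $H_{y''}$ by Gaussian ones, one at a time, and obtain
\[
\big|\Phi(H_y)-\Phi(H_{y'}+\sqrt\be\,|y''|g)\big|\le\omega(\de)|y''|^2,
\]
where
\[
\omega(\de):=\be\,\E\big[\xi^2\min(1,\sqrt\be\de|\xi|)+g^2\min(1,\sqrt\be\de|g|)\big].
\]
Let $c:=\al\be/(4(2a_++\be R^2))$. By dominated convergence, we can fix $\de=\de_0$ with $\omega(\de_0)\le c$. Lemma~\ref{l.gap} then gives
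\begin{equation}\label{e.drop}
\Psi_\xi(y)\le\Psi_\xi(y')-c|y''|^2.
\end{equation}
The vector $y'$ has at most $K:=\lfloor R^2/\de_0^2\rfloor$ nonzero coordinates.

Consider any maximizing sequence $(y_n)$. By \eqref{e.drop}, $|y_n''|\to0$ and $(y_n')$ is also maximizing. Since $\Psi_\xi$ is invariant under permutations of the coordinates, we may move each $y_n'$ into a fixed ball of $\R^K$, and a subsequence then converges to a maximizer. This proves attainment and \eqref{e.stab}. Finally, \eqref{e.drop} forces $y''=0$ at every maximizer.
\end{proof}

\section{Comparison of pattern laws}\label{s.compare}

\subsection{The criterion for universality}
We first show that
\begin{equation}\label{e.jensen}
\Phi(H_y)\le\Phi(\sqrt\be\,|y|),\quad\text{with strict inequality unless $H_y^2$ is a.s.\ constant.}
\end{equation}
Let $a$ be a maximizer in \eqref{e.W} for $H_y$, and let $\zeta$ attain $B(a,\sqrt\be|y|)$. By Proposition~\ref{p.mix} and Jensen's inequality, $\E\sP_a(\zeta,H_y)\le\sP_a(\zeta,\sqrt\be|y|)$, strictly unless $H_y^2$ is constant. This gives \eqref{e.jensen}.

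For Bernoulli $\xi$, equality holds in \eqref{e.jensen} when $y$ has a single nonzero coordinate. When $y$ has at least two, $H_y$ takes at least three values, and the inequality is strict. (This strict inequality is mentioned without proof in \cite{A}.) This proves Proposition~\ref{p.structure}(2). It also recovers the formula $\FB=\max_{h\ge0}\{\Phi(h)-h^2/(2\be)\}$ of \cite{A}, and shows that $\FG\le F_\xi\le\FB$.

For $k\ge0$, define
\[
\kappa_k:=\max\Big\{\E\Big|\sum_{j\le k}y_j\xi_j+sg\Big|\ :\ |y|^2+s^2=1\Big\}.
\]
Then $\kappa_0=\sqrt{2/\pi}$. Approximating $g$ by normalized sums of further copies of $\xi$ shows that $\kappa_k\le\kappa$.

\begin{lemma}\label{l.low}
We have $F_\xi\ge\be\kappa^2/2-\log2$. If $y$ has at most $k$ nonzero coordinates, then
\[
\Psi_\xi(y)\le\frac\be2\Big(\kappa_k+\sqrt\al+\sqrt{\al/\be}\Big)^2.
\]
In particular, if $\sqrt\al<\kappa-\kappa_k$ and $\be$ is large, then every $y\in\cM$ has more than $k$ nonzero coordinates.
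\end{lemma}

\begin{proof}
By \eqref{e.Philip}, $\Psi_\xi(y)\ge\E|H_y|-\log2-|y|^2/2$, and optimizing over $y$ gives the first bound. For the second, put $l:=\sqrt\al\,r$ and $\rho:=(|y|^2+l^2)^{1/2}$. Since $\cR(r)\le r-r^2/2$, the upper bound in \eqref{e.apriori} gives
\[
\al\cR(r)+B(\be l^2/2,H_y)-\frac{|y|^2}2\le\big(\sqrt\be\,\kappa_k+\sqrt{\al\be}+\sqrt\al\big)\rho-\frac{\rho^2}2.
\]
We conclude by maximizing over $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.criterion}]
The inequalities $\FG\le F_\xi\le\FB$ were shown above, and part (2) is Lemma~\ref{l.low} with $k=0$. Suppose that $\kappa=\sqrt{2/\pi}$, and let $y\ne0$ have finite support. Since $\kappa_k\le\kappa$, for every $s>0$ we have
\[
\E|H_y+sg|\le\sqrt{2/\pi}\,(\be|y|^2+s^2)^{1/2}=\E\big|\sqrt\be\,|y|g'+sg\big|,
\]
where $g'$ is an independent copy of $g$. Integrating against $\nu$ in \eqref{e.mix} gives $\E\sP_a(\zeta,H_y)\le\E\sP_a(\zeta,\sqrt\be|y|g')$ for all $a$ and $\zeta$. Hence $\Phi(H_y)\le\Phi(\sqrt\be|y|g')$, and Lemma~\ref{l.gap} gives $\Psi_\xi(y)<\Phi(0)$. By Lemma~\ref{l.finite}, $\cM=\{0\}$.
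\end{proof}

\subsection{Retrieval of many patterns}

\begin{proof}[Proof of Proposition~\ref{p.structure}(3)]
Let $q\in(0,1/2]$ and $p:=1-q$. Let $\xi$ be symmetric, with $\P(\xi=0)=q$ and $\P(|\xi|=p^{-1/2})=p$. If $\eta$ denotes the sign of the first nonzero $\xi_j$, then $\E[\eta\xi_j]=\sqrt p\,q^{j-1}$. Since $\E|\sum y_j\xi_j|\ge\sum y_j\E[\eta\xi_j]$, we get
\[
\kappa^2\ge\frac p{1-q^2}=\frac1{1+q}.
\]
By Lemma~\ref{l.low}, it suffices to prove that $d_k:=(1+q)^{-1}-\kappa_k^2$ is positive for small $q$. We show by induction on $k$ that $d_k\ge c_kq^{2k}$ for small $q$, with $c_k>0$. This is clear for $k=0$.

Let $k\ge1$, and let $T=\sum_{j\le k}y_j\xi_j+sg$ attain $\kappa_k$, with $|y_1|=\max_j|y_j|$. All such normalized sums have moments of every order bounded uniformly in $q$. Since $\kappa_k\ge\E|\xi|=\sqrt p$, we have $\E(|T|-1)^2\to0$ as $q\to0$. Therefore
\[
\E T^4=3-(3-p^{-1})\sum_jy_j^4\to1,
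\]
and so $y_1^2\ge\sum_jy_j^4\to1$.

Write $T=y_1\xi_1+tT'$ with $t:=(1-y_1^2)^{1/2}$ and $\E|T'|\le\kappa_{k-1}$. Averaging over $\xi_1$ and using the moment bounds on $T'$, we obtain, for each fixed $n$,
\[
\kappa_k=p\,\E\max\{p^{-1/2}|y_1|,t|T'|\}+qt\,\E|T'|\le\sqrt p\,|y_1|+qt\,\kappa_{k-1}+C_nt^n.
\]
With $n=3$ and $\kappa_k\ge\sqrt p$, this gives $\sqrt p\,t^2/2\le qt+C_3t^3$. Since $t\to0$, it follows that $t\le Cq$. With $n=2k+1$, the Cauchy--Schwarz inequality now gives
\[
\kappa_k^2\le p+q^2\kappa_{k-1}^2+Cq^{2k+1}.
\]
As $(1+q)^{-1}=p+q^2(1+q)^{-1}$, we conclude that $d_k\ge q^2d_{k-1}-Cq^{2k+1}$.
\end{proof}

\subsection{Large load}

\begin{proof}[Proof of Theorem~\ref{t.load}]
By \eqref{e.jensen}, the second assertion follows once we know that $\Phi(h)-h^2/(2\be)<\Phi(0)$ for all $h>0$. For $\be\le1$, this follows from \eqref{e.logcosh}, as in \cite{A}. It remains to prove the first assertion, so we assume that $\al\ge0.14>c_*^2$.

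\emph{Step 1: an optimality condition.} Fix $a,h>0$, let $\zeta$ attain $B(a,h)$, and write $\phi=\phi_{a,\zeta}$. Set
\[
q:=\min\operatorname{supp}\zeta,\qquad D:=D_\zeta(0),\qquad Q:=\E\big[\partial_x\phi(q,h+\sqrt{2aq}\,g)^2\big].
\]
We have $Q>0$ by \eqref{e.der}, since $h>0$. For small $\ep>0$, let $\zeta_\ep$ be the image of $\zeta$ under $x\mapsto\max(x,q+\ep)$, and let $\Delta:=\int_q^{q+\ep}\zeta([0,s])\,\d s>0$. The solutions for $\zeta$ and $\zeta_\ep$ agree at time $q+\ep$. By \eqref{e.duh}, as $\ep\to0$,
\[
\sP_a(\zeta,h)-\sP_a(\zeta_\ep,h)=a\Delta(Q+o(1)).
\]
On $[0,q+\ep]$ we have $D_{\zeta_\ep}=D-\Delta$ and $D_\zeta\le D$, and the two functions agree on $[q+\ep,1]$. Hence
\[
\cE(\zeta_\ep)-\cE(\zeta)\le\frac{(q+\ep)\Delta}{2D(D-\Delta)}.
\]
Since $\zeta$ is a minimizer, dividing by $\Delta$ and letting $\ep\to0$ gives
\begin{equation}\label{e.opt}
2aQ\le\al q/D^2.
\end{equation}
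In particular, $q>0$.

\emph{Step 2: a bound at time zero.} On $[0,q)$, the function $\phi$ solves the backward heat equation. Put $s:=\sqrt{2aq}$, $x:=h/s$ and $v(u):=\partial_x\phi(q,su)$. Then $\partial_x\phi(0,h)=\E v(x+g)$ and $\partial_x^2\phi(0,h)=s^{-1}\E[gv(x+g)]$. By Lemma~\ref{l.ineq}, the Cauchy--Schwarz inequality and \eqref{e.opt},
\begin{equation}\label{e.key}
\frac{\partial_x\phi(0,h)}h-\partial_x^2\phi(0,h)=\frac{\E[v(x+g)(x^{-1}-g)]}s\le\frac{c_*\sqrt Q}s\le\frac{c_*\sqrt\al}{2aD}.
\end{equation}

\emph{Step 3: monotonicity.} Fix $a_0>0$, and consider the continuous function $U(\theta):=W(a_0-\theta/2,\sqrt\theta)$ on $[0,2a_0)$. For $\theta>0$, use the notation above with $a=a_0-\theta/2$ and $h=\sqrt\theta$. Lemma~\ref{l.cut} with $u=\ep/(2a)$ gives
\[
U(\theta+\ep)-U(\theta)\le\phi\Big(\frac\ep{2a},\sqrt{h^2+\ep}\Big)-\phi(0,h)-\frac{\al\ep}{4aD}.
\]
Since $\partial_s\phi=-a\,\partial_x^2\phi$ near time zero, \eqref{e.key} yields
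\[
\limsup_{\ep\downarrow0}\frac{U(\theta+\ep)-U(\theta)}\ep\le\frac{c_*\sqrt\al-\al}{4aD}<0.
\]
Thus $U$ is strictly decreasing.

Let $0\le h_1<h_2$, let $a_2$ be a maximizer in \eqref{e.W} for $h_2$, and take $a_0:=a_2+h_2^2/2$. Then
\[
\Phi(h_2)-\frac{h_2^2}{2\be}=c_0+U(h_2^2)-\frac{a_0}\be<c_0+U(h_1^2)-\frac{a_0}\be\le\Phi(h_1)-\frac{h_1^2}{2\be}.\qedhere
\]
\end{proof}

\section{Gaussian patterns in a random field}\label{s.gauss}

In this section, $M/N\to\al$, and $G$ is an $N\times M$ matrix of independent standard Gaussian variables. For an $N\times M$ matrix $A$, a vector $\mathbf h\in\R^N$ and a set $V\subseteq\R^M$, let
\[
\cF(A,\mathbf h;V):=\frac1N\log\int\!\!\int_V\exp\big(\sqrt{\be/N}\,\si^\top Az+\mathbf h\cdot\si\big)\,\d\gamma_M(z)\,\d P_N(\si).
\]
For $L,\de>0$, set
\[
\mathbb B:=\{z:|z|\le L\sqrt N\},\qquad\mathbb D:=\{z\in\mathbb B:|z|_\infty\le\de\sqrt N\}.
\]
We use two results of \cite{A}.

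\smallskip
\noindent\textbf{(I) Cutoffs} \cite[Lemmas~6.2 and~6.3]{A}. There is $L_0(\al,\be)$ such that, for $L\ge L_0$, $\de>0$, and fields $\mathbf h$ independent of $G$, we have $\E\cF(G,\mathbf h;\R^M)-\E\cF(G,\mathbf h;\mathbb D)\to0$.

\smallskip
\noindent\textbf{(II) Slices} \cite[Theorem~3.3 and Proposition~4.2]{A}, normalized as in Step~2 of the proof of \cite[Proposition~5.1]{A}. Split $\{1,\dots,N\}$ into $n=2^k$ blocks whose sizes differ from $N/n$ by at most one. For an attainable vector $\mathsf m\in[-1,1]^n$ of block magnetizations, let $\Omega_{\mathsf m}$ be the corresponding set of configurations. For $u\ge0$, let
\[
S_N(u,\mathsf m):=\frac1N\log\int_{\Omega_{\mathsf m}}\int e^{\sqrt{u/N}\,\si^\top G\tau}\,\d\tau\,\d P_N(\si),
\]
where $\d\tau$ is the uniform probability measure on the sphere of radius $\sqrt M$ in $\R^M$. There is a continuous function $s_u$ on $[-1,1]^n$ such that $\max_{\mathsf m}|\E S_N(u,\mathsf m)-s_u(\mathsf m)|\to0$. Moreover, for every $h\in\R^n$, if $H$ is a uniformly chosen coordinate of $h$, then
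\[
\max_{\mathsf m\in[-1,1]^n}\{s_u(\mathsf m)+h\cdot\mathsf m/n\}=B(\al u/2,H).
\]

\smallskip
The next statement is proved in \cite{A} when $H$ is a finite linear combination of Bernoulli variables. The same gluing argument applies in general.

\begin{proposition}\label{p.gauss}
There is $L_1(\al,\be)$ such that the following holds for $L\ge L_1$ and $\de>0$. If the coordinates of $\mathbf h$ are independent copies of a bounded variable $H$, independent of $G$, then $\E\cF(G,\mathbf h;\mathbb D)\to\Phi(H)$.
\end{proposition}

\begin{proof}
By (I), and since $\mathbb D\subseteq\mathbb B\subseteq\R^M$, we may replace $\mathbb D$ by $\mathbb B$. The map $\mathbf h\mapsto\E_G\cF(G,\mathbf h;\mathbb B)$ is invariant under permutations and is $1$-Lipschitz for the norm $N^{-1}\sum_i|\mathbf h_i|$. It is therefore a $1$-Lipschitz function of the empirical measure of $\mathbf h$ for $W_1$. In view of \eqref{e.Philip}, we may assume that $\mathbf h$ is deterministic and constant on each of the $2^k$ blocks, with $H$ as in (II).

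Fix an integer $J$ and set $r_j:=jL/(J\sqrt\al)$. For $1\le j\le J$, consider the shell of those $z$ with $|z|/\sqrt{\al N}\in(r_{j-1},r_j]$. By Stirling's formula, its Gaussian measure is $\exp(N\al\max_{[r_{j-1},r_j]}\cR+o(N))$. On this shell, write $z=r\tau$ with $|\tau|=\sqrt M$. Replacing $z$ by $r_j\tau$ changes the exponent by at most $C\sqrt N\,\|G\|_{\mathrm{op}}(J^{-1}+o(1))$, and $\E\|G\|_{\mathrm{op}}\le\sqrt N+\sqrt M$.

There are polynomially many pairs $(j,\mathsf m)$, and each $S_N(\be r_j^2,\mathsf m)$ is a $CN^{-1/2}$-Lipschitz function of $G$. By Gaussian concentration, we may replace these variables by their means, and the sum over $(j,\mathsf m)$ by its largest term, with an error $o(1)$. By (II), every limit point of $\E\cF(G,\mathbf h;\mathbb B)$ is then within $C/J$ of
\[
\max_{j\le J}\Big\{\al\max_{[r_{j-1},r_j]}\cR+B(\al\be r_j^2/2,H)\Big\}.
\]
As $J\to\infty$, this tends to the supremum in \eqref{e.Phi} restricted to $r\le L/\sqrt\al$. By Section~\ref{s.var}, that is $\Phi(H)$ once $L$ exceeds a constant depending only on $\al$ and $\be$.
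\end{proof}

\section{Retained patterns and the limit free energy}\label{s.limit}

\subsection{A norm estimate}
It is known that a finite variance suffices to control $\|\cdot\|$; see for instance \cite{RV}. We need the following almost sure version.

\begin{lemma}\label{l.norm}
Let $A_N$ be the $N\times M_N$ corner of an i.i.d.\ array of centered variables of variance $s^2$. For some $C=C(\al)$,
\[
\limsup_N\frac{\|A_N\|}N\le Cs\quad\text{a.s.},\qquad\limsup_N\frac{\E\|A_N\|^2}{N^2}\le C^2s^2.
\]
If the entries are bounded, then $\|A_N\|/N$ is bounded in $L^4$.
\end{lemma}

\begin{proof}
Let $A$ be an $N\times M$ corner, with rows $A_i$ and generic entry $a$. We have $\|A\|=\sup_{|u|\le1}\sum_i|A_i\cdot u|$, and $\E|A_i\cdot u|\le s$ for $|u|\le1$. Let $(\eta_i)$ be independent Bernoulli variables, and set $V:=|\sum_i\eta_iA_i|^2$. Symmetrization and contraction \cite[Lemma~6.3 and Theorem~4.12]{LT} give
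\[
\E\chi\big((\|A\|-Ns)_+\big)\le\E\chi(4\sqrt V)
\]
for every convex nondecreasing $\chi:\R_+\to\R_+$. Given $(\eta_i)$, the variable $V$ has mean $NMs^2$ and variance at most $M(3N^2s^4+N\E a^4)$. The choices $\chi(t)=t^2$ and $\chi(t)=t^4$ give the moment bounds. The choice $\chi(t)=(t^2-16NMs^2)_+^2$ gives
\begin{equation}\label{e.tail}
\P\big(\|A\|>Ns+4s\sqrt{NM}+\ep N\big)\le\frac{256\,M(3N^2s^4+N\E a^4)}{\ep^4N^4}.
\end{equation}

The norm of a corner increases with its dimensions. For the almost sure bound, it thus suffices to consider $N=2^k$ and $M=\lceil(\al+1)N\rceil$. Along this sequence, both $\sum N^2\P(|a|>N)$ and $\sum N^{-2}\E[a^4\mathbf 1_{|a|\le N}]$ are finite. The first sum shows that, almost surely, $A$ is eventually unchanged by truncating its entries at level $N$. Recentering the truncated entries changes the norm by at most $s^2\sqrt M=o(N)$. The second sum shows that the bound \eqref{e.tail} for the recentered matrix is summable. We conclude by the Borel--Cantelli lemma.
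\end{proof}

\subsection{Bounded patterns}
In this subsection, we assume that $|\xi|\le b$. For $S\subseteq\{1,\dots,M_N\}$, let $X_S$ be the submatrix of $X_N$ formed by the columns in $S$. For $y\in\R^S\subseteq\ell^2$, set
\[
f_N(S,y):=\cF(X_{S^c},\sqrt\be\,X_Sy;\mathbb D).
\]

\begin{lemma}\label{l.local}
Let $L\ge L_1$. There is $C=C(b,\be,L)$ such that, for every $\de\in(0,1]$ and $k\ge0$, almost surely,
\[
\limsup_N\ \max_{|S|\le k}\ \sup_{|y|\le L}|f_N(S,y)-\Phi(H_y)|\le C\de.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the mean.} We adapt the interpolation of \cite[Lemma~6.1]{A}, now with two matching moments. Condition on $X_S$ and let $f(A):=\cF(A,\sqrt\be X_Sy;\mathbb D)$, with Gibbs average $\langle\cdot\rangle_A$. The third derivative of $f$ in the entry $(i,\mu)$ is a third cumulant, so
\[
|\partial_{i\mu}^3f(A)|\le8\be^{3/2}N^{-5/2}\langle|z_\mu|^3\rangle_A.
\]
For $A_\theta:=\sqrt\theta\,G+\sqrt{1-\theta}\,X_{S^c}$, Gaussian integration by parts gives
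\[
\frac{\d}{\d\theta}\E f(A_\theta)=\frac12\sum_{i,\mu}\E\Big[\partial_{i\mu}^2f(A_\theta)-\frac{x_i^\mu}{\sqrt{1-\theta}}\,\partial_{i\mu}f(A_\theta)\Big].
\]
Expand each summand in $x_i^\mu$ around $0$. By \eqref{e.ass}, the leading terms cancel. The remainder is at most $2b\,\E\sup|\partial^3_{i\mu}f|$, where the supremum is over matrices obtained from $A_\theta$ by changing the entry $(i,\mu)$ by at most $2b$.

On $\mathbb D$, such a change moves the exponent by at most $2b\sqrt\be$. It therefore multiplies $\langle|z_\mu|^3\rangle$ by at most $e^{4b\sqrt\be}$. Since $\sum_\mu|z_\mu|^3\le\de L^2N^{3/2}$ on $\mathbb D$, the derivative in $\theta$ is at most $C\de$ in absolute value. Together with Proposition~\ref{p.gauss}, this gives
\[
\limsup_N|\E f_N(S,y)-\Phi(H_y)|\le C\de
\]
for each fixed $|S|$ and $y$. Note that $\E f_N(S,y)$ depends on $S$ only through $|S|$.

\emph{Step 2: uniformity.} For $|y|\le L$, the variable $f_N(S,y)$ is a convex and $\sqrt{2\be}\,LN^{-1/2}$-Lipschitz function of the entries of $X_N$. By Talagrand's inequality \cite[Theorem~6.6]{T96}, it deviates from its mean by more than any fixed amount with exponentially small probability. There are polynomially many sets $S$, and both $f_N(S,\cdot)$ and $y\mapsto\Phi(H_y)$ are $b\sqrt{\be k}$-Lipschitz. A union bound over $S$ and over a finite net of values of $y$, followed by the Borel--Cantelli lemma, completes the proof.
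\end{proof}

For $U\subseteq\ell^2$, let $U^\ep:=\{y:\dist(y,U)\le\ep\}$ and
\[
Z_N(U):=\int\mathbf 1\{\sqrt\be\,m(\si)\in U\}\,e^{\be N|m(\si)|^2/2}\,\d P_N(\si),
\]
so that $Z_N(\ell^2)=e^{NF_N(\be)}$.

\begin{proposition}\label{p.bounds}
For every $U\subseteq\ell^2$ and $\ep>0$, almost surely,
\begin{equation}\label{e.bounds}
\liminf_NF_N(\be)\ge\max\Psi_\xi,\qquad\limsup_N\frac1N\log Z_N(U)\le\sup_{U^\ep}\Psi_\xi.
\end{equation}
\end{proposition}

\begin{proof}
We use the Hubbard--Stratonovich identity
\begin{equation}\label{e.HS}
e^{\be N|m(\si)|^2/2}=\int e^{\sqrt{\be/N}\,\si^\top X_Nz}\,\d\gamma_{M_N}(z).
\end{equation}

\emph{Step 1: lower bound.} By Lemma~\ref{l.finite}, there is a maximizer $y_*$ supported on $S=\{1,\dots,K\}$. Take $L>\max(L_1,|y_*|)$. Writing $z_S=\sqrt N\,y$ and restricting the integral in \eqref{e.HS}, we get, for $\rho>0$,
\[
e^{NF_N(\be)}\ge\Big(\frac N{2\pi}\Big)^{K/2}\int_{|y-y_*|\le\rho}e^{N(f_N(S,y)-|y|^2/2)}\,\d y.
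\]
Apply Lemma~\ref{l.local}, and then let $\rho$ and $\de$ tend to zero.

\emph{Step 2: upper bound.} By Lemma~\ref{l.norm}, there is $\Lambda=\Lambda(\al)$ such that, almost surely, $\max_\si|m(\si)|\le\Lambda$ for large $N$. Take $L:=\max(L_1,\sqrt\be\Lambda+\sqrt\al+1)$. After normalization, the integrand in \eqref{e.HS} is the law of $\sqrt{\be N}\,m(\si)$ plus a standard Gaussian vector. For large $N$, this law gives mass at least $1/2$ to
\[
\big\{z\in\mathbb B:\ |z/\sqrt N-\sqrt\be\,m(\si)|_\infty\le\ep/2\big\}.
\]
So $Z_N(U)$ is at most twice the integral over all $\si$ and over those $z\in\mathbb B$ with $z/\sqrt N\in U^{\ep/2}$.

Let $\de\le\min(1,\ep/2)$, and partition these $z$ according to $S:=\{\mu:|z_\mu|>\de\sqrt N\}$. Then $|S|\le L^2/\de^2$, $z_{S^c}\in\mathbb D$, and $y:=z_S/\sqrt N$ belongs to $U^\ep$. Hence
\[
Z_N(U)\le2\sum_{|S|\le L^2/\de^2}\Big(\frac N{2\pi}\Big)^{|S|/2}\int_{\{y\in\R^S\cap U^\ep:\,|y|\le L\}}e^{N(f_N(S,y)-|y|^2/2)}\,\d y.
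\]
The sum has polynomially many terms. Apply Lemma~\ref{l.local} and let $\de\to0$.
\end{proof}

\subsection{Identification of the limit}

\begin{proof}[Proof of Theorem~\ref{t.main}]
\emph{Step 1: truncation.} Let $\xi'$ be obtained from $\xi$ by truncating at a high level, centering, and normalizing the variance. Then $\tau:=\|\xi-\xi'\|_{L^2}$ can be made arbitrarily small. We use primes for the objects built from $\xi'$. For every $\si$,
\begin{equation}\label{e.trunc}
\begin{gathered}
|m(\si)-m'(\si)|\le\frac{\|X_N-X_N'\|}N,\\
\big||m(\si)|^2-|m'(\si)|^2\big|\le\frac{\|X_N-X_N'\|\,(\|X_N\|+\|X_N'\|)}{N^2}.
\end{gathered}
\end{equation}
By Lemma~\ref{l.norm}, almost surely, both right sides are eventually at most $C\tau$. When $\tau$ is small enough, we thus have, for large $N$,
\[
F_N\ge F_N'-C\tau\qquad\text{and}\qquad Z_N(U)\le e^{C\tau N}Z_N'(U^{\ep/2}).
\]
By \eqref{e.Philip}, $|\Psi_\xi(y)-\Psi_{\xi'}(y)|\le\sqrt\be\,\tau|y|$, and both functions satisfy \eqref{e.coercive}. We apply Proposition~\ref{p.bounds} to $\xi'$, with $U^{\ep/2}$ and $\ep/2$ in place of $U$ and $\ep$, and let $\tau\to0$. This shows that \eqref{e.bounds} holds under \eqref{e.ass} alone.

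\emph{Step 2: convergence and overlaps.} Taking $U=\ell^2$ in \eqref{e.bounds} gives \eqref{e.main} almost surely. Next, take $U=\{y:\dist(y,\cM)>\ep\}$ and apply \eqref{e.bounds} with $\ep/2$. Together with \eqref{e.stab}, this gives \eqref{e.overlap}.

We also have
\begin{equation}\label{e.sandwich}
\max\Big\{0,\ \frac{\be\|X_N\|^2}{2N^2}-\log2\Big\}\le F_N(\be)\le\frac{\be\|X_N\|^2}{2N^2}.
\end{equation}
By Lemma~\ref{l.norm}, $\|X'_N\|/N$ is bounded in $L^4$, while $\|X_N-X_N'\|/N$ has $L^2$ norm at most $C\tau$. So $\|X_N\|^2/N^2$ is uniformly integrable, and the convergence holds in $L^1$.

\emph{Step 3: necessity.} By Jensen's inequality, $F_N(\be)\ge\frac\be{2N^2}\sum_{i\le N,\,\mu\le M_N}(x_i^\mu)^2$. If $\E\xi^2=\infty$, this tends to infinity almost surely, by truncation and the law of large numbers. If $\E\xi^2<\infty$ and $\E\xi\ne0$, then Lemma~\ref{l.norm} gives $\|X_N\|\ge|\E\xi|N\sqrt{M_N}-CN$ for large $N$, and we conclude by \eqref{e.sandwich}.
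\end{proof}

\subsection{Zero and negative temperatures}

\begin{proof}[Proof of Proposition~\ref{p.other}]
For (1), divide \eqref{e.sandwich} by $\be$, let $N\to\infty$, and then let $\be\to\infty$. The bounds on the limit follow from Lemma~\ref{l.low}, since maximizers have finite support and $\kappa_k\le\kappa$.

For (2), by \eqref{e.trunc} and Lemma~\ref{l.norm} we may assume that $\xi$ is bounded. Consider a pattern matrix $A$ with independent entries, each of them either Gaussian or distributed as $\xi$. Let $Z$ be its partition function and put $t_\mu:=N^{-1/2}\sum_iA_{i\mu}\si_i$. Let $Z_\mu$ and $\langle\cdot\rangle_\mu$ be the partition function and the Gibbs average without pattern $\mu$. They are independent of column $\mu$, so $\E\langle t_\mu^8\rangle_\mu\le C$.

As $\be<0$, the weight $e^{\be t_\mu^2/2}$ decreases with $|t_\mu|$. Chebyshev's association inequality therefore gives
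\[
\big|\partial_{i\mu}^3\,N^{-1}\log Z\big|\le CN^{-5/2}\langle|t_\mu|^3\rangle\le CN^{-5/2}\langle|t_\mu|^3\rangle_\mu.
\]
Changing $A_{i\mu}$ by $u$ changes $t_\mu$ by at most $|u|$ and leaves $\langle\cdot\rangle_\mu$ unchanged. We can thus replace the $NM_N$ entries by Gaussian ones, one at a time, as in Lindeberg's method. Each replacement costs $O(N^{-5/2})$, so the two expected free energies differ by $O(N^{-1/2})$.

Finally, Jensen's inequality gives $0\le\log Z_\mu-\log Z\le\frac{|\be|}2\langle t_\mu^2\rangle_\mu$. The martingale increments of $\log Z$ obtained by revealing the columns in turn are therefore bounded in $L^4$. Burkholder's inequality gives $\E|F_N-\E F_N|^4\le CN^{-2}$, and the Borel--Cantelli lemma completes the proof.
\end{proof}

\end{document}
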